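\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}

\title{A Short Proof of the Explosion Criteria for L\'evy-Driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shiozawa and Wang recently found Osgood-type conditions under which the
solution of
\[
    \dd X_t=-b(X_t)\,\dd t+\dd L_t,
\]
with $L$ a pure-jump L\'evy process, explodes to $-\infty$ almost surely, and
further conditions under which the mean explosion time is bounded in the
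starting point.  We give a short proof of both theorems under the original
hypotheses.  An exponential martingale shows that the noise can stay below a
suitable straight line, and one differential inequality shows that the solution
then explodes.  The argument treats all L\'evy measures together and uses no
Lyapunov function or It\^o formula.
\end{abstract}

\section{Introduction}

\subsection{Background}

Whether the solution of a one-dimensional equation reaches infinity in finite
time is decided by Osgood's integral for ordinary differential equations and by
Feller's test for diffusions \cite{Feller}.  For jump processes, criteria were
obtained by D\"oring and Kyprianou \cite{DK} for stable jump diffusions and by
Li, Yang and Zhou \cite{LYZ} for nonlinear branching processes.  The case of
additive pure-jump noise was treated by Li, Shiozawa and Wang \cite{LSW}.  Their
two main results are Theorems~\ref{thm:as} and~\ref{thm:mean} below, from which
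they go on to derive sharp criteria for monotone tails and blow-up for a
stochastic heat equation.  The purpose of this note is to simplify the proof of
these two theorems.

The argument in \cite{LSW}, which is the only earlier one known to us, rests on
twelve intermediate statements.  Its central estimate is a uniform lower bound
on the probability of explosion from a left half-line.  This is proved in two
stages, first driving the solution far to the left and then applying an Osgood
comparison there.  The first stage needs three separate constructions, according
to whether the noise has negative jumps, only positive jumps of finite variation,
or only positive jumps of infinite variation.  For the mean explosion time, a
smooth Lyapunov function is built by mollification and inserted in Dynkin's
formula.

Our observation is that both stages and all three cases are covered by the
single event
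\[
    \{L_t+\beta t<1\ \text{ for all }t\le t_*\}.
\]
The hypotheses allow us to choose $\beta$ so that this event has positive
probability and $b+\beta$ is positive on the whole half-line in question.  On
this event the Osgood comparison applies from time zero and gives explosion by
time $t_*$.  The same comparison, used on the right tail, replaces the Lyapunov
function.

The individual tools are not new.  Pathwise Osgood comparison for equations with
additive forcing was used by Le\'on and Villa \cite{LV}; see also Foondun and
Nualart \cite[Section~2.1]{FN}.  It appears in \cite[Lemmas~3.1 and~5.1]{LSW} as
well, and our Lemma~\ref{lem:descent} is a quantitative form of the second part
of \cite[Lemma~2.1]{LSW}.  Moving a linear term from the noise to the drift is
done in the subordinator case of \cite[Proposition~3.5]{LSW}.
Lemma~\ref{lem:line} is an easy one-sided relative of the small deviation
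property characterized by Simon \cite{Simon}, and its proof uses the exponential
tilting that Aurzada and Dereich \cite{AD} applied to that problem.  Finally, the
plan of restarting a fixed chance of explosion is that of \cite{LSW} and, for
diffusions, of Chow and Khasminskii \cite{CK}.

\subsection{Main results}

Let $\nu$ be a nonzero L\'evy measure on $\R\setminus\{0\}$.  Let $\mathcal N$
be a Poisson random measure with intensity $\dd s\,\nu(\dd z)$, compensated
measure $\widetilde{\mathcal N}$ and augmented natural filtration
$(\mathcal F_t)_{t\ge0}$, and put
\[
    L_t:=\int_0^t\int_{\{|z|\le1\}}z\,\widetilde{\mathcal N}(\dd s,\dd z)
        +\int_0^t\int_{\{|z|>1\}}z\,\mathcal N(\dd s,\dd z).
\]
Given a locally Lipschitz function $b:\R\to\R$ and $x\in\R$, let $X^x$ be the
maximal c\`adl\`ag solution of
\begin{equation}\label{eq:sde}
    X_t^x=x-\int_0^t b(X_s^x)\,\dd s+L_t .
\end{equation}
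Write $\tau_{a,-}^x$ and $\tau_{a,+}^x$ for its first entrance times into
$[-\infty,a]$ and $[a,\infty]$, and set
\[
    T_-^x:=\lim_{n\to\infty}\tau_{-n,-}^x,\quad
    T_+^x:=\lim_{n\to\infty}\tau_{n,+}^x,\quad
    \zeta^x:=T_-^x\wedge T_+^x .
\]
Equation \eqref{eq:sde} holds for $t<\zeta^x$, and the solution is absorbed at
$\pm\infty$ at time $T_\pm^x$.  As in \cite{LSW}, we take for granted the
standard facts that the solution exists, is unique and is a strong Markov
process.  A path is unbounded before a finite explosion time, so
\begin{equation}\label{eq:bounded-above}
    \zeta^x<\infty\ \text{ and }\ \sup_{t<\zeta^x}X_t^x<\infty
    \quad\Longrightarrow\quad T_-^x=\zeta^x .
\end{equation}

The following hypotheses are those of \cite{LSW}.

\begin{condition}[Return]\label{cond:return}
For some $R\in\R$, we have $\Pp(\tau_{R,-}^x<\infty)=1$ whenever $x>R$.
\end{condition}

\begin{condition}[Access and left tail]\label{cond:left}
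Let $\kappa_+:=\int_{(0,1]}z\,\nu(\dd z)\in[0,\infty]$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item Either $\nu((-\infty,0))>0$, or $b(x)+\kappa_+>0$ for all $x\in\R$.
\item On some half-line $(-\infty,a_-]$ we have $b\ge g_-$, where $g_-$ is
positive and nonincreasing and $\int_{-\infty}^{a_-}\dd u/g_-(u)<\infty$.
\end{enumerate}
\end{condition}

\begin{condition}[Right tail]\label{cond:right}
On some half-line $[a_+,\infty)$ we have $b\ge g_+$, where $g_+$ is positive and
nondecreasing and
\[
    t_+:=\int_{a_+}^\infty\frac{\dd u}{g_+(u)}<\infty .
\]
\end{condition}

\begin{theorem}[{\cite[Theorem~1.4]{LSW}}]\label{thm:as}
Under Conditions~$\ref{cond:return}$ and~$\ref{cond:left}$,
\[
    \Pp(T_-^x<\infty)=1\quad\text{for all }x\in\R .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{LSW}}]\label{thm:mean}
Under Conditions~$\ref{cond:left}$ and~$\ref{cond:right}$,
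\[
    \sup_{x\in\R}\E T_-^x<\infty .
\]
\end{theorem}

It is convenient to set
\[
    \kappa:=
    \begin{cases}
        \infty,&\nu((-\infty,0))>0,\\
        \kappa_+,&\nu((-\infty,0))=0 .
    \end{cases}
\]
Then Condition~\ref{cond:left}(i) says exactly that $b(x)+\kappa>0$ for all
$x\in\R$.

\medskip

Section~\ref{sec:right} treats the right tail and is needed only for
Theorem~\ref{thm:mean}.  Section~\ref{sec:left} contains the main estimate, and
the two theorems are deduced in Section~\ref{sec:proofs}.

\section{Descent from the Right Tail}\label{sec:right}

Both tails are handled by Osgood's change of variables.  If $Y$ is absolutely
continuous on $[0,t]$, $g$ is positive and monotone on its range, and
$\dot Y\le-g(Y)$ almost everywhere, then
\begin{equation}\label{eq:osgood}
    t\le\int_0^t\frac{-\dot Y_s}{g(Y_s)}\,\dd s
    =\int_{Y_t}^{Y_0}\frac{\dd u}{g(u)} .
\end{equation}

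\begin{lemma}\label{lem:descent}
Under Condition~$\ref{cond:right}$, for every $x\in\R$ we have $\zeta^x=T_-^x$
and
\[
    X_{t_+}^x\le a_++2\sup_{s\le t_+}|L_s| .
\]
\end{lemma}

\begin{proof}
Fix a path and a time $t\in(0,\infty)$, and let $M:=\sup_{s\le t}|L_s|$.  For
$s\le t$ with $s<\zeta^x$, put $Z_s:=X_s^x-L_s-M$.  Then
$Z_s\le X_s^x\le Z_s+2M$.  By \eqref{eq:sde}, $Z$ is locally absolutely
continuous and
\[
    \dot Z=-b(X^x)\le-g_+(Z)<0\quad\text{a.e.\ on }\{Z>a_+\}.
\]
In particular, $Z$ cannot cross $a_+$ upwards.  So if $Z_s>a_+$, then $Z$ is
decreasing and above $a_+$ on all of $[0,s]$, and \eqref{eq:osgood} applies.
Hence
\[
    Z_s>a_+\quad\Longrightarrow\quad Z_s\le x\ \text{ and }\ s<t_+ .
\]
If $\zeta^x<\infty$, take $t=\zeta^x$.  Then $X^x\le(x\vee a_+)+2M$ on
$[0,\zeta^x)$, so $\zeta^x=T_-^x$ by \eqref{eq:bounded-above}; this equality is
trivial if $\zeta^x=\infty$.  Now take $t=t_+$.  Either $t_+\ge\zeta^x$ and
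$X_{t_+}^x=-\infty$, or $t_+<\zeta^x$ and $Z_{t_+}\le a_+$.  The stated bound
holds in both cases.
\end{proof}

\section{Explosion from a Half-Line}\label{sec:left}

For $\beta\in\R$, define the stopping time
\[
    \sigma_\beta:=\inf\{t\ge0:L_t+\beta t\ge1\}.
\]

\begin{lemma}[Staying below a line]\label{lem:line}
If $\beta<\kappa$, then $\Pp(\sigma_\beta>t)>0$ for every $t>0$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ such that $\nu([-r,0))>0$ if $\nu((-\infty,0))>0$.  Let $L'$ be
obtained from $L$ by deleting the jumps in $(-\infty,-r)$, so that $L'\ge L$.
Since the jumps of $L'$ are bounded below, the exponential form of the
L\'evy--Khintchine formula \cite[Theorem~25.17]{Sato} gives, for $\theta>0$,
\[
    \E e^{-\theta L'_s}=e^{s\psi(\theta)}<\infty,\quad
    \psi(\theta):=\int_{[-r,\infty)}
    \bigl(e^{-\theta z}-1+\theta z\mathbf 1_{\{|z|\le1\}}\bigr)\,\nu(\dd z).
\]
Divide the integrand by $\theta$ and let $\theta\to\infty$.  On $[-r,1]$ the
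quotient is nonnegative; it tends to $\infty$ for $z<0$ and to $z$ for
$0<z\le1$.  On $(1,\infty)$, a set of finite measure, it is at least
$-1/\theta$.  Fatou's lemma therefore gives
$\liminf_{\theta\to\infty}\psi(\theta)/\theta\ge\kappa$, and we may fix
$\theta>0$ with $\psi(\theta)\ge\theta\beta$.

The process $W_s:=\exp(-\theta L'_s-s\psi(\theta))$ is a martingale with
$W_0=1$, and $W_s\le\exp(-\theta(L_s+\beta s))$.  By right-continuity,
$W_{\sigma_\beta}\le e^{-\theta}$ on $\{\sigma_\beta<\infty\}$.  Optional
stopping yields
\begin{equation}\label{eq:stopping}
    1=\E W_{\sigma_\beta\wedge t}
    \le e^{-\theta}+\E\bigl[W_t\mathbf 1_{\{\sigma_\beta>t\}}\bigr],
\end{equation}
so the event $\{\sigma_\beta>t\}$ is not null.
\end{proof}

\begin{proposition}\label{prop:halfline}
Assume Condition~$\ref{cond:left}$ and let $A\in\R$.  There are a time
$t_*\in(0,\infty)$ and a stopping time $\sigma$ with $p:=\Pp(\sigma>t_*)>0$ such
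that
\begin{equation}\label{eq:inclusion}
    \{T_-^x>t_*\}\subset\{\sigma\le t_*,\ \sigma<\zeta^x\}
    \quad\text{for all }x\le A .
\end{equation}
In particular, $\Pp(T_-^x\le t_*)\ge p$ for all $x\le A$.
\end{proposition}

\begin{proof}
Since $1/g_-$ is monotone and integrable, $g_-$ and hence $b$ tend to $\infty$
at $-\infty$.  Thus the minimum $m(y):=\min_{u\le y}b(u)$ is attained, and
$m(A+1)+\kappa>0$ by Condition~\ref{cond:left}(i).  Fix $\beta$ with
\[
    -m(A+1)<\beta<\kappa .
\]
The function $g:=m+\beta$ is positive and nonincreasing on $(-\infty,A+1]$.
Near $-\infty$ it satisfies $g\ge g_-+\beta\ge g_-/2$, so
\[
    t_*:=\int_{-\infty}^{A+1}\frac{\dd u}{g(u)}<\infty .
\]
Let $\sigma:=\sigma_\beta$.  Then $p>0$ by Lemma~\ref{lem:line}.

Fix $x\le A$, and for $t<\rho:=\sigma\wedge\zeta^x$ put
\[
    Y_t:=A+1-\int_0^t\bigl(b(X_s^x)+\beta\bigr)\,\dd s .
\]
By \eqref{eq:sde} and the definition of $\sigma$,
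\[
    Y_t-X_t^x=(A-x)+1-(L_t+\beta t)>0,\quad t<\rho .
\]
As long as $X^x<A+1$, the integrand is positive and $Y$ decreases.  If $X^x$
first entered $[A+1,\infty)$ at a time $t<\rho$, we would therefore have
$X_t^x<Y_t\le A+1$, which is absurd.  Hence $X^x<Y\le A+1$ on $[0,\rho)$.  By
the definition of $g$,
\[
    -\dot Y_t=b(X_t^x)+\beta\ge g(Y_t)\quad\text{for a.e.\ }t<\rho ,
\]
and \eqref{eq:osgood} gives $\rho\le t_*$.

If $\zeta^x\le\sigma$, then $\zeta^x\le t_*$ and $X^x<A+1$ on $[0,\zeta^x)$, so
$T_-^x\le t_*$ by \eqref{eq:bounded-above}.  On $\{T_-^x>t_*\}$ we must
therefore have $\sigma<\zeta^x$, and then $\sigma=\rho\le t_*$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:as}$]
Let $v(x):=\Pp(T_-^x=\infty)$, with $v(-\infty):=0$, and let
$q:=\sup_{x\in\R}v(x)$.  Apply Proposition~\ref{prop:halfline} with $A=R$.  For
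$x\le R$, \eqref{eq:inclusion} and the strong Markov property at $\sigma$ give
\[
    v(x)=\E\bigl[\mathbf 1_{\{\sigma\le t_*,\ \sigma<\zeta^x\}}\,
        v(X_\sigma^x)\bigr]\le(1-p)q,
\]
because $X_\sigma^x\in\R$ when $\sigma<\zeta^x$.  For $x>R$, the time
$\tau:=\tau_{R,-}^x$ is almost surely finite by Condition~\ref{cond:return}, and
$X_\tau^x\le R$.  So $v(x)=\E v(X_\tau^x)\le(1-p)q$ as well.  Thus
$q\le(1-p)q$, that is, $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:mean}$]
Choose $A\in\R$ such that $a_++2\sup_{s\le t_+}|L_s|\le A$ with probability at
least $1/2$.  By Lemma~\ref{lem:descent}, $\Pp(X_{t_+}^x\le A)\ge1/2$ for all
$x\in\R$.  Take $t_*$ and $p$ from Proposition~\ref{prop:halfline} for this $A$,
and let $t_0:=t_++t_*$.  The Markov property at $t_+$ gives
\[
    \Pp(T_-^x\le t_0)\ge p/2,\quad x\in\R .
\]
Since $\zeta^x=T_-^x$ by Lemma~\ref{lem:descent}, we have $X_{nt_0}^x\in\R$ on
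$\{T_-^x>nt_0\}$.  The Markov property at $t_0,2t_0,\dots$ then yields
$\Pp(T_-^x>nt_0)\le(1-p/2)^n$, and so
\[
    \E T_-^x\le t_0\sum_{n\ge0}\Pp(T_-^x>nt_0)\le\frac{2(t_++t_*)}{p},
    \quad x\in\R . \qedhere
\]
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The probability $p$ has an explicit lower bound.  The
Cauchy--Schwarz inequality in \eqref{eq:stopping} gives
\[
    p\ge(1-e^{-\theta})^2
    \exp\bigl\{-t_*\bigl(\psi(2\theta)-2\psi(\theta)\bigr)\bigr\}
\]
for any $\theta>0$ with $\psi(\theta)\ge\theta\beta$.
\item[(ii)] If an independent Brownian motion with variance $c^2>0$ per unit
time is added to $L$, then $\psi(\theta)$ increases by $c^2\theta^2/2$.  The
proofs go through with $\kappa=\infty$, so both theorems hold for such noise
without Condition~\ref{cond:left}(i).
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
F.~Aurzada and S.~Dereich,
Small deviations of general L\'evy processes,
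\emph{Ann. Probab.} \textbf{37} (2009), 2066--2092.

\bibitem{CK}
P.-L.~Chow and R.~Khasminskii,
Almost sure explosion of solutions to stochastic differential equations,
\emph{Stochastic Process. Appl.} \textbf{124} (2014), 639--645.

\bibitem{DK}
L.~D\"oring and A.~E.~Kyprianou,
Entrance and exit at infinity for stable jump diffusions,
\emph{Ann. Probab.} \textbf{48} (2020), 1220--1265.

\bibitem{Feller}
W.~Feller,
Diffusion processes in one dimension,
\emph{Trans. Amer. Math. Soc.} \textbf{77} (1954), 1--31.

\bibitem{FN}
M.~Foondun and E.~Nualart,
The Osgood condition for stochastic partial differential equations,
\emph{Bernoulli} \textbf{27} (2021), 295--311; arXiv:1907.12096.

\bibitem{LV}
J.~A.~Le\'on and J.~Villa,
An Osgood criterion for integral equations with applications to stochastic
differential equations with an additive noise,
\emph{Statist. Probab. Lett.} \textbf{81} (2011), 470--477.

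\bibitem{LSW}
P.-S.~Li, Y.~Shiozawa and J.~Wang,
Explosion criteria for L\'evy-driven SDEs and applications to SPDEs,
arXiv:2609.21954 (2026).

\bibitem{LYZ}
P.-S.~Li, X.~Yang and X.~Zhou,
A general continuous-state nonlinear branching process,
\emph{Ann. Appl. Probab.} \textbf{29} (2019), 2523--2555.

\bibitem{Sato}
K.~Sato,
\emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, Cambridge, 1999.

\bibitem{Simon}
T.~Simon,
Sur les petites d\'eviations d'un processus de L\'evy,
\emph{Potential Anal.} \textbf{14} (2001), 155--173.

\end{thebibliography}

\end{document}
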